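# Capacity Region of Two-Sided Layered Erasure Interference Channels without CSIT

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper considers the two-user layered erasure interference channel in which both receivers suffer interference and only the receivers know the fading states. An explicit polygon is shown to contain the capacity region for any number $q$ of layers and any fading law. The polygon equals the capacity region when $q\le2$, when one cross link is absent or stochastically strong, and when the layers are packets of a suitable length. In all cases it is achievable to within $\frac12\log_2(q+2)$ bits per user. This contains the one-sided theorem of Zhu and Guo and settles the moderate-interference regime of the binary fading channel. The restriction $q\le 2$ is sharp: the polygon is not always achievable with three layers, and for unrestricted $q$ the exact weighted sum-capacity is NP-hard to compute.

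## I. Introduction

A transmitter on a rapidly fading link usually has no channel state information (CSIT) beyond the fading statistics. The layered erasure model describes this situation in the language of the deterministic model [1]: each link delivers a random number of the most significant input bits. Tse and Yates [2] solved the broadcast version. Following partial results of Aggarwal *et al.* [3], Zhu and Guo [4], [5] found the capacity region of the interference channel in which only one receiver is interfered with.

Less is known when both receivers are interfered with. Vahid *et al.* [6] solved the symmetric single-layer channel under weak and under strong interference. In the remaining, moderate, regime their bounds do not meet even for the sum-capacity. Zhu [7] gave an outer bound for any number of layers and showed that it is tight when both cross links are stochastically strong or both are stochastically weak. He conjectured that it is tight whenever no layer is moderate.

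This paper gives one formula for the two-sided channel and examines when it is exact. It solves every channel with one or two layers, with no assumption of symmetry or of independence between links. In particular, the symmetric rate achieved in [6] is optimal, and the conjecture of [7] is false. For more layers the formula is exact in the cases listed in Theorem 1 and is otherwise correct up to a logarithmic gap. We do not determine the exact region of every channel with $q\ge3$. Theorem 2 shows that, unless P = NP, no efficiently computable formula can do so.

## II. Model, Notation, and Main Results

Throughout, $i\in\{1,2\}$ and $j=3-i$. Transmitter $i$ sends $X_i=(X_i(1),\dots,X_i(q))\in\mathbb F_2^q$, where layer 1 is the top layer. Write $X_i^k$ for its top $k$ layers, which is empty if $k\le0$. Receiver $i$ observes

$$Y_i=X_i^{D_i}\oplus X_j^{C_i},\tag{1}$$

where the two vectors are aligned at their lowest entries. The state $(D_i,C_i)\in\{0,\dots,q\}^2$ of the direct and cross links has an arbitrary joint law. It is i.i.d. over time, independent of the messages, and known to receiver $i$ but not to the transmitters. Time indices appear in square brackets, and $\mathcal C$ denotes the capacity region. The channel of [4] is the case $C_2\equiv0$, with $(D_1,C_1,D_2)=(N_1,N_0,N_2)$ and $N_0$ independent of $N_1$.

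A *profile* is a pair $\pi=(\pi_1,\pi_2)\in[0,1]^q\times[0,1]^q$. One may think of $\pi_i(l)$ as the private fraction of layer $l$ of user $i$. Put $\Pi_i(k)=\sum_{1\le l\le k}\pi_i(l)$, and

$$\rho_i(d,c)=\min_{0\le k\le\min(d,c)}\{k+\Pi_i(d-k)+\Pi_j(c-k)\}.\tag{2}$$

Define

$$\begin{aligned}
a_i&=\mathbb E\rho_i(D_i,C_i)-\mathbb E\Pi_j(C_i),\\
b_i&=\mathbb E[D_i+\Pi_j(C_i-D_i)]-\mathbb E\Pi_j(C_i),\\
g_i&=\mathbb E[C_i+\Pi_i(D_i-C_i)]-\mathbb E\Pi_j(C_i),\\
h_i&=\mathbb E\max(D_i,C_i)-\mathbb E\Pi_j(C_i).
\end{aligned}\tag{3}$$

Let $\mathcal R(\pi)$ be the set of nonnegative pairs such that, for $i=1,2$,

$$\begin{aligned}
R_i&\le b_i, & R_1+R_2&\le a_i+h_j,\\
R_1+R_2&\le g_1+g_2, & 2R_i+R_j&\le a_i+h_i+g_j.
\end{aligned}\tag{4}$$

Let $\mathcal R=\bigcup_\pi\mathcal R(\pi)$. With one extra variable for each $\rho_i(d,c)$, this is the projection of a polytope with $O(q^3)$ constraints. It is therefore a convex polygon, computable by linear programming.

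*Theorem 1:* For every $q$ and every fading law, $\mathcal C\subseteq\mathcal R$. Moreover:

(a) If $q\le2$, then $\mathcal C=\mathcal R$.

(b) Suppose that, for some $i$, either $C_j\equiv0$, or $\mathsf P(C_j\ge l)\ge\mathsf P(D_i\ge l)$ for all $l$. Then $\mathcal C=\mathcal R$. One may fix $\pi_i\equiv1$ in the first case and $\pi_i\equiv0$ in the second.

(c) If $(R_1,R_2)\in\mathcal R$ and $\Delta=\log_2(q+2)$, then $((R_1-\Delta/2)^+,(R_2-\Delta/2)^+)\in\mathcal C$.

(d) There is an integer $m_0$, depending only on $q$, with the following property. If each layer is a packet in $\mathbb F_2^m$ and $m_0$ divides $m$, then the capacity region is $m\mathcal R$ for every fading law.

*Theorem 2:* (a) There is a channel with $q=3$ and four independent links for which $\mathcal C\ne\mathcal R$.

(b) Given $q$ in unary, rational laws of $(D_1,C_1)$ and $(D_2,C_2)$, and a rational $\Gamma$, it is NP-hard to decide whether $\max_{\mathcal C}(2R_1+R_2)\ge\Gamma$.

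Section III treats $q=1$, where the main idea is easiest to see. Section IV completes the proof of Theorem 1, and Section V proves Theorem 2.

## III. The Single-Layer Erasure Model

### A. Proof of Achievability

We use the Han–Kobayashi (HK) region [8] in the form given by Chong *et al.* [9]. For any law $p(Q)p(U_1,X_1|Q)p(U_2,X_2|Q)$, the nonnegative pairs satisfying (4) are achievable when $a_i,b_i,g_i,h_i$ are replaced, respectively, by

$$I(X_i;Y_i|U_1,U_2),\quad I(X_i;Y_i|U_j),\quad I(X_i,U_j;Y_i|U_i),\quad I(X_i,U_j;Y_i).\tag{5}$$

All four terms are also conditioned on $Q$ and the state.

Let $q=1$, so that $\pi_1,\pi_2$ are numbers. As in [6], we time-share between private and common signaling. Draw $\theta$ uniformly from $[0,1]$. Call user 1 private if $\theta<\pi_1$ and user 2 private if $\theta>1-\pi_2$, and let $Q$ record who is private. Let $X_i$ be a uniform bit. Take $U_i$ constant if user $i$ is private, and $U_i=X_i$ otherwise.

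At least one user is private with probability $\min(1,\pi_1+\pi_2)=\rho_i(1,1)$. Evaluating (5) in each state thus gives (3), so $\mathcal R(\pi)$ is achievable.

### B. Proof of Converse

The two lemmas below are stated for every $q$, since they are needed again later.

The *tail* of an integer random variable $N\le q$ is the vector $u$ with $u_l=\mathsf P(N\ge l)$, $1\le l\le q$. Fix a code of length $n$. With $N[1],\dots,N[n]$ i.i.d. copies of $N$, independent of the inputs, define

$$F_i(u)=\tfrac1nH\big(X_i^{N[1]}[1],\dots,X_i^{N[n]}[n]\,\big|\,N[1],\dots,N[n]\big).$$

We also write $F_i(N)$ for $F_i(u)$. Tails are compared coordinatewise.

*Lemma 1:* For any tails $u,v$, we have $F_i(u)-F_i(v)\le\sum_l(u_l-v_l)^+$. If $u\le v$, then $F_i$ is concave on the segment from $u$ to $v$.

*Proof:* Couple $N,N'\ge0$ with tails $u,v$ through a common quantile. Each layer has entropy at most one, so

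$$F_i(u)-F_i(v)\le\mathbb E(N-N')^+=\sum_l(u_l-v_l)^+.$$

If $u\le v$, then $N\le N'$. At time $t$, independently, reveal $N'[t]$ layers with probability $\theta_t$ and $N[t]$ layers otherwise. The resulting entropy is affine in each $\theta_t$. Its mixed derivative in $\theta_t,\theta_{t'}$ is minus an averaged conditional mutual information between the extra layers at times $t$ and $t'$. Hence its second derivative along $\theta_1=\dots=\theta_n$ is nonpositive. ∎

This concavity is familiar from EXIT functions [10] and from multilinear extensions of submodular functions [11].

*Lemma 2:* Let $K\ge0$ be an integer drawn from any conditional law given $(D_i,C_i)$. For a sequence of codes with vanishing error probability, there is $\delta_n\to0$ such that

$$R_i-\delta_n\le\mathbb EK+F_i(D_i-K)+F_j(C_i-K)-F_j(C_i).\tag{6}$$

*Proof:* By Fano's inequality and the independence of the inputs,

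$$n(R_i-\delta_n)\le H(Y_i[1],\dots,Y_i[n]\mid\text{states})-nF_j(C_i).$$

Draw $K[t]$ independently over time. Conditioning on these variables does not change the entropy. The output $Y_i[t]$ is determined by its lowest $K[t]$ bits together with the top $D_i[t]-K[t]$ layers of $X_i[t]$ and the top $C_i[t]-K[t]$ layers of $X_j[t]$. Subadditivity gives (6). ∎

We call $K$ a *cut*. Choose in turn a cut $K_i\le\min(D_i,C_i)$ and the cuts $D_i$, $C_i$ and $\max(D_i,C_i)$. This gives

$$R_i-\delta_n+F_j(C_i)\le\begin{cases}
\mathbb EK_i+F_i(D_i-K_i)+F_j(C_i-K_i),\\
\mathbb ED_i+F_j(C_i-D_i),\\
\mathbb EC_i+F_i(D_i-C_i),\\
\mathbb E\max(D_i,C_i).
\end{cases}\tag{7}$$

The second and third choices also appear in [4], [7]. The freedom in the first is what matches (2).

Now let $q=1$. Then $F_i$ is a concave polynomial on $[0,1]$, with $F_i(0)=0$ and slope in $[0,1]$. Let $r_i+\pi_iu$ be its tangent at $u=\mathsf P(C_j=1)$. Then $F_i(N)\le r_i+\mathbb E\Pi_i(N)$ for every $N$, with equality for $N=C_j$. Take $K_i$ to be the minimizer in (2). Then (7) gives

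$$R_i-\delta_n\le\min\{a_i+r_i,\;b_i,\;g_i+r_i-r_j,\;h_i-r_j\}.$$

In each of the sums in (4), the terms $r_1,r_2$ cancel. Letting $n\to\infty$ along a subsequence on which $\pi$ converges proves $\mathcal C\subseteq\mathcal R$.

## IV. The General Layered Erasure Model

### A. Converse

For $q\ge2$, the function $F_i$ need not lie below its tangent plane. For example, a bit sent on layer 1 at one time and on layer 2 at another contributes $u_1+u_2-u_1u_2$, which is not concave. The next lemma replaces the tangent argument.

*Lemma 3:* Let $u'\le u''$ and $v'\le v''\le s$ be tails. Let $\alpha',\alpha'',\beta',\beta''\ge0$ have sum $\gamma$. Then $F=F_i$ satisfies

$$\begin{aligned}
&\alpha'F(u')+\alpha''F(u'')+\beta'F(v')+\beta''F(v'')-\gamma F(s)\\
&\qquad\le\sum_l\big(\alpha'u'_l+\alpha''u''_l+\beta'v'_l+\beta''v''_l-\gamma s_l\big)^+.
\end{aligned}$$

*Proof:* Assume $\gamma>0$. Put $\alpha=\alpha'+\alpha''$ and $\beta=\beta'+\beta''$. Define tails $u,v$ by $\alpha u=\alpha'u'+\alpha''u''$ and $\beta v=\beta'v'+\beta''v''$, taking the zero tail when the weight vanishes. Then $v\le s$. The coordinatewise maximum $\bar u=\max(u,v)$ is a tail that dominates $v$. Applying Lemma 1 at each step, the left side is at most

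$$\begin{aligned}
\alpha F(u)+\beta F(v)-\gamma F(s)&\le\alpha F(\bar u)+\beta F(v)-\gamma F(s)\\
&\le\gamma F\big((\alpha\bar u+\beta v)/\gamma\big)-\gamma F(s)\\
&\le\sum_l(\alpha\bar u_l+\beta v_l-\gamma s_l)^+.
\end{aligned}$$

If $u_l\ge v_l$, the $l$-th term is the one claimed. Otherwise it equals $\gamma(v_l-s_l)^+=0$. ∎

For a cut $K\le\min(D_i,C_i)$, let $a_i^K$ be $a_i$ with $\rho_i$ replaced by $K+\Pi_i(D_i-K)+\Pi_j(C_i-K)$. This is affine in $\pi$, and $a_i$ is its minimum over the finitely many deterministic cuts. So (4) is a finite system of inequalities that are affine in $\pi$.

By the minimax theorem, a nonnegative pair lies in $\mathcal R$ if and only if each convex combination of these inequalities holds for some $\pi$. In such a combination, the terms $a_i^K$ merge into a multiple of $a_i^{K_i}$ for one randomized cut $K_i$. The condition to be proved therefore has the form

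$$\lambda_1R_1+\lambda_2R_2\le\max_\pi\sum_{i=1}^2\big(w_i^aa_i^{K_i}+w_i^bb_i+w_i^gg_i+w_i^hh_i\big).\tag{8}$$

Each inequality in (4), and hence each combination, satisfies

$$\lambda_i=w_i^a+w_i^b+w_i^g+w_i^h,\qquad w_i^a+w_i^g=w_j^g+w_j^h.$$

Consequently,

$$w_i^a+w_i^g+w_j^a+w_j^b=\lambda_j.\tag{9}$$

Since $\mathbb E\Pi_i(N)=\sum_l\pi_i(l)\mathsf P(N\ge l)$, the coefficient of $\pi_i(l)$ in (8) is

$$\begin{aligned}
\kappa_i(l)={}&w_i^g\mathsf P(D_i-C_i\ge l)+w_i^a\mathsf P(D_i-K_i\ge l)\\
&+w_j^b\mathsf P(C_j-D_j\ge l)+w_j^a\mathsf P(C_j-K_j\ge l)-\lambda_j\mathsf P(C_j\ge l).
\end{aligned}$$

The right side of (8) is thus $\kappa_0+\sum_{i,l}\kappa_i(l)^+$, where $\kappa_0$ is the value of the sum at $\pi=0$.

Now add the bounds (7) with the same weights. Up to a vanishing term, $\lambda_1R_1+\lambda_2R_2$ is at most $\kappa_0$ plus the sum over $i$ of

$$w_i^gF_i(D_i-C_i)+w_i^aF_i(D_i-K_i)+w_j^bF_i(C_j-D_j)+w_j^aF_i(C_j-K_j)-\lambda_jF_i(C_j).$$

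We have $D_i-C_i\le D_i-K_i$ and $C_j-D_j\le C_j-K_j\le C_j$. By (9), Lemma 3 applies and bounds this expression by $\sum_l\kappa_i(l)^+$. This proves (8), so $\mathcal C\subseteq\mathcal R$.

The same proof gives the converse in part (d), with entropy measured in units of $m$ bits.

For part (b), observe that $C_j\equiv0$ makes every $\kappa_i(l)$ nonnegative. If instead $C_j$ stochastically dominates $D_i$, then (9) makes every $\kappa_i(l)$ nonpositive. The maximum in (8) is then always attained at $\pi_i\equiv1$ or at $\pi_i\equiv0$, respectively. Applying the minimax theorem on that face of the cube shows that fixing $\pi_i$ in this way does not shrink $\mathcal R$.

### B. Achievability

*1) Subspace Schemes:* For a subspace $V_i\subseteq\mathbb F_2^q$, let $V_i^l$ be its projection on the top $l$ layers. A pair $(V_1,V_2)$ has the $0$–$1$ profile given by $\Pi_i(l)=\dim V_i^l$. Let $X_i$ be uniform on $\mathbb F_2^q$, and let $U_i$ be the coset $X_i+V_i$. In state $(d,c)$,

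$$\begin{aligned}
H(Y_i)&=\max(d,c), & H(Y_i|X_i,U_j)&=\Pi_j(c),\\
H(Y_i|U_j)&=d+\Pi_j(c-d), & H(Y_i|U_i)&=c+\Pi_i(d-c).
\end{aligned}$$

Also $H(Y_i|U_1,U_2)=\sigma_i(d,c)$, the dimension of the space of aligned sums of a vector in $V_i^d$ and a vector in $V_j^c$. Thus (5) equals (3) with $\sigma_i$ in place of $\rho_i$.

Exchanging $d$ and $c$ interchanges $\sigma_1$ with $\sigma_2$ and $\rho_1$ with $\rho_2$. We therefore consider only $i=1$ and drop the subscript. Letting $Q$ select the subspaces gives the following principle.

> Suppose a random pair $(V_1,V_2)$ has mean profile $\pi$ and $\mathbb E\sigma(d,c)\ge\rho(d,c)-\Delta$ for all $(d,c)$, where $\rho$ is computed from $\pi$. Then (4), with each $a_i$ lowered by $\Delta$, is achievable.

Part (b) follows at once. Take $i=1$ there, and let $V_2$ be a random coordinate subspace with mean profile $\pi_2$. If $\pi_1\equiv0$, take $V_1=\{0\}$, which gives $\mathbb E\sigma=\Pi_2(c)=\rho$. If $\pi_1\equiv1$, take $V_1=\mathbb F_2^q$, which gives $\mathbb E\sigma=d+\Pi_2(c-d)=\rho$.

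*2) Two Layers:* Consider all hyperplanes on which two terms of one minimum in (2) agree. They divide the cube of profiles into convex cells, on each of which every $\rho(d,c)$ is affine. Every profile is an average of the vertices of its cell. By time sharing, it suffices to obtain $\sigma=\rho$ at each vertex.

For $q=2$, put $x_l=\pi_1(l)$ and $y_l=1-\pi_2(l)$. The hyperplanes are $x_l=y_{l'}$ for $l,l'\in\{1,2\}$, and $x_1+x_2=y_1+y_2$.

We claim that every vertex is integral. Group the coordinates of a vertex into classes connected by the equations $x_l=y_{l'}$ that it satisfies. Only the last hyperplane can fix the value of a class lying in $(0,1)$. So a nonintegral vertex has exactly one such class, and its value $z$ satisfies $\nu z\in\mathbb Z$. Here $\nu\ne0$ is the number of $x$'s minus the number of $y$'s in the class. A class with two $x$'s contains a $y$, and conversely, so $\nu=\pm1$. This contradicts $0<z<1$.

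For a $0$–$1$ profile, use the corresponding coordinate subspaces, except that $\pi_1=(1,0)$ is realized by $V_1=\{00,11\}$. If $\min(d,c)\le1$, at most one position of the output mixes the two users, and $\sigma=\rho$ is immediate. In state $(2,2)$ the equality is also immediate unless both subspaces are lines. If both lines equal $\{00,01\}$, then $\sigma=\rho=1$. Otherwise the lines are distinct and $\sigma=\rho=2$. This proves part (a).

*3) Any Number of Layers:* We spread each private symbol randomly over the layers below it, which leaves the profile unchanged. Random lower-triangular matrices appear as channel gains in [12]. Here they are precoders.

*Lemma 4:* Let each layer be a symbol of a field with $\varphi$ elements, and let $\pi$ be a $0$–$1$ profile. For each $l$ with $\pi_i(l)=1$, draw a vector that is $0$ above layer $l$, is $1$ at layer $l$, and has independent uniform entries below. Let $V_i$ be the span of these vectors. Then, in every state,

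$$\mathbb E\,\varphi^{\rho-\sigma}\le1+q(\varphi-1)/\varphi,\qquad\mathsf P(\sigma<\rho)\le q/\varphi.$$

*Proof:* There are $\nu=\Pi_1(d)+\Pi_2(c)$ generators that reach the receiver. The *height* of a generator is the position of its leading $1$ in the output, counted from the bottom. Let $\nu_k$ be the number of generators of height at most $k$. By (2),

$$\eta:=\nu-\rho=\max_{0\le k\le\min(d,c)}(\nu_k-k)\ge0.$$

Consider a nontrivial linear relation among the received generators, and let $k$ be the greatest height involved. There must be two generators of height $k$, one from each user, with opposite nonzero coefficients. In particular $k\le\min(d,c)$. There are $(\varphi-1)\varphi^{\nu_k-2}$ such coefficient vectors, and each is a relation with probability $\varphi^{-(k-1)}$. Summing over $k$,

$$\mathbb E[\varphi^{\nu-\sigma}-1]\le q(\varphi-1)\varphi^{\eta-1}.$$

Dividing by $\varphi^\eta\ge1$ gives the first claim. If $\sigma<\rho$, then $\varphi^{\nu-\sigma}-1\ge(\varphi-1)\varphi^\eta$, so Markov's inequality gives the second. ∎

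To prove part (c), take any profile $\pi$ and draw $\theta$ uniformly from $[0,1)$. Set

$$\Pi_1'(l)=\lfloor\Pi_1(l)+\theta\rfloor,\qquad\Pi_2'(l)=\lceil\Pi_2(l)-\theta\rceil.$$

This is a $0$–$1$ profile with mean $\pi$. It satisfies $\Pi_1'(l)+\Pi_2'(l')>\Pi_1(l)+\Pi_2(l')-1$ for all $l,l'$, so rounding lowers $\rho$ by less than one. Lemma 4 with $\varphi=2$ and Jensen's inequality bound the further expected loss by $\log_2(1+q/2)$. The total loss is at most $\Delta=\log_2(q+2)$.

Each inequality in (4) contains at most one $a_i$, and those that contain one involve both rates. If both rates are at least $\Delta/2$, lowering each by $\Delta/2$ therefore compensates for the loss. Otherwise only one user needs a positive rate, and $R_i\le b_i\le\mathbb ED_i$ is achievable. This proves (c).

For part (d), note that the cell vertices are rational and depend only on $q$. Let $e$ be their common denominator. Choose $f$ with $2^f>eq(q+1)^2$, and put $m_0=ef$. When $m_0$ divides $m$, regard each packet as $e$ symbols of the field with $2^{m/e}$ elements.

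Given a vertex $\pi$, let $\pi'$ be the $0$–$1$ profile on these $eq$ sublayers that selects the top $e\pi_i(l)$ symbols of packet $l$. The function

$$k\mapsto k+\Pi_1'(ed-k)+\Pi_2'(ec-k)$$

is concave between consecutive multiples of $e$. Its minimum is therefore attained at a multiple of $e$ and equals $e\rho(d,c)$. By Lemma 4 and a union bound over the $(q+1)^2$ states, some pair of subspaces has $\sigma\ge e\rho(d,c)$ in all states at once. Each symbol carries $m/e$ bits, so time sharing among vertices achieves $m\mathcal R$. The proof of Theorem 1 is complete.

### C. Examples

*1) One-Sided Interference:* Let $C_2\equiv0$, and use the notation of [4]. With $\pi_1\equiv1$ we have $a_1=b_1$, $g_1=h_1$, $a_2=g_2$ and $b_2=h_2$. So (4) reduces to

$$R_1\le b_1,\qquad R_2\le\mathbb EN_2,\qquad R_1+R_2\le h_1+a_2.$$

Eliminating $\pi_2$ by the minimax theorem leaves $R_2\le\mathbb EN_2$ and, for all $\omega\in[0,1]$,

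$$R_1+\omega R_2\le\mathbb EN_1+\omega\mathbb E(N_0-N_1)^++\sum_l(\omega\tilde\beta(l)-\alpha(l))^+.$$

Here $\alpha(l)=\mathsf P(N_0-N_1<l\le N_0)$ and $\tilde\beta(l)=\mathsf P(N_2\ge l)-\mathsf P(N_0-N_1\ge l)$.

For independent links, $\tilde\beta(l)$ equals the $\beta(l)$ of [4] when $\mathsf P(N_2\ge l)\ge\mathsf P(N_0\ge l)$. Otherwise both are at most $\alpha(l)$, and the term vanishes. This recovers the main theorem of [4] and extends it to dependent links.

*2) Moderate Interference with One Layer:* Let the links be independent, with direct links on with probability $p_d$ and cross links on with probability $p_c>0$. Assume $p_d/(1+p_d)\le p_c\le p_d$. By symmetry and concavity, the sum-capacity is attained with $R_1=R_2$ and $\pi_1=\pi_2=x$. Dropping subscripts,

$$a+h\le p_d+p_c-p_dp_c+(p_d-p_c)x,\qquad 2g=2p_c-2(p_dp_c-p_d+p_c)x,$$

with equality in the first relation for $x\le\frac12$. The first expression is nondecreasing and the second is nonincreasing. They meet at a point $x\le\frac12$. Since $b-g=(p_d-p_c)(1-x)\ge0$, all of (4) holds there with $R_1=R_2=g$. Hence

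$$C_{\rm sum}=p_d+p_c-p_dp_c+(p_d-p_c)\,\frac{p_dp_c-p_d+p_c}{2p_dp_c-p_d+p_c}.$$

This is the rate achieved in [6, Theorem 1].

*3) A Channel with No Moderate Layer:* In [7], layer $l$ of user $i$ is moderate if $\mathsf P(D_i\ge l)>\mathsf P(C_j\ge l)>\mathsf P(D_i-C_i\ge l)$. Take $q=2$ and independent links. Let $D_i=0,1$ with probabilities $\frac13,\frac23$, and let $C_i=0,1,2$ with probabilities $\frac35,\frac1{10},\frac3{10}$. No layer is moderate.

Again take $\pi_1=\pi_2$, and put $x=\pi_i(1)$. Use the cut $K=1$ in state $(1,1)$ and $K=0$ elsewhere. Then

$$2b\le\tfrac43-\tfrac{2x}{15},\qquad a+h\le\tfrac76+\tfrac{2x}{15}.$$

Adding gives $R_1+R_2\le\frac54$, and $\pi_i=(\frac58,0)$ attains this value.

For this channel the bounds of [7, Theorem 1] evaluate, for $0\le\mu\le\omega\le1$, to

$$\mathsf B_{ia}=\tfrac23+\tfrac{13\omega}{30}+\big(\tfrac\omega3-\tfrac1{15}\big)^+,\qquad\mathsf B_{ib}=\tfrac23+\tfrac{11\omega}{15},\qquad\mathsf B_{ic}\ge\tfrac23+\tfrac{11\omega}{15}+\tfrac{2\mu}3.$$

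The first two bound $R_i+\omega R_j$, and the third bounds $(1+\mu)R_i+\omega R_j$. They admit $R_1=R_2=\frac{113}{180}>\frac58$, which disproves Conjecture 1 of [7].

## V. Limits of the Formula with Three or More Layers

### A. A Strengthened Cut Bound

A *test* is a tuple of integers $(d,c,k,l_1,l_2)$ in $\{0,\dots,q\}$ with $k\le d$, $l_1\ge d-k$ and $c-k\le l_2\le c$. For independent $X_1,X_2\in\mathbb F_2^q$, put $Y=X_1^d\oplus X_2^c$ and $G=(X_1^{l_1},X_2^{l_2})$. Let $B$ be the lowest $k$ bits of $Y$, so that $(G,B)$ determines $Y$.

The *defect* of the test is $k-H(B|G)$ if $k>0$, and $H(G|Y)$ if $k=0$. The inputs *pass* the test if the defect is zero.

Extend the state of receiver 1 to a random test $(D_1,C_1,K,L_1,L_2)$. Call this test *matched* if $L_1$ has the law of $C_2$ and

$$\mathsf P(L_2\ge l)+\mathsf P(D_2-C_2\ge l)=2\mathsf P(C_1\ge l)\quad\text{for all }l\ge1.\tag{10}$$

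Put $\Gamma=\mathbb EK+\mathbb E\max(D_1,C_1)+\mathbb EC_2$.

*Lemma 5:* For a matched random test, $\max_{\mathcal C}(2R_1+R_2)\le\Gamma$. The inequality is strict if no pair of independent inputs passes all tests of positive probability.

*Proof:* Let $2\varepsilon$ be the minimum expected defect over independent single-letter inputs. By compactness, $\varepsilon>0$ under the last hypothesis.

Take a code, draw the tests independently over time, and condition on them. Write $\mathbf Y,\mathbf G$ for the whole sequences, $\mathbf G_{-t}$ for $\mathbf G$ without time $t$, and $T=\{t:K[t]=0\}$. First,

$$H(\mathbf Y)\le H(\mathbf G)+\sum_{t\notin T}H(B[t]\mid G[t],\mathbf G_{-t}).$$

Second, $Y[t]$ is a function of $G[t]$ for $t\in T$. Hence

$$\begin{aligned}
H(\mathbf Y)-\sum_tK[t]&\le H(\mathbf Y_T,\mathbf G_{T^c})\\
&=H(\mathbf G)-H(\mathbf G_T\mid\mathbf Y_T,\mathbf G_{T^c})\\
&\le H(\mathbf G)-\sum_{t\in T}H(G[t]\mid Y[t],\mathbf G_{-t}).
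\end{aligned}$$

Averaging the two bounds shows that $H(\mathbf Y)$ is at most $H(\mathbf G)+\sum_tK[t]$ minus half the sum of the defects. The defect at time $t$ is computed under the conditional law of $(X_1[t],X_2[t])$ given $\mathbf G_{-t}$, and then averaged over $\mathbf G_{-t}$.

This conditional law is a product law, and it does not depend on the test at time $t$. Each defect therefore has expectation at least $2\varepsilon$. Fano's inequality now gives

$$R_1-\delta_n\le\mathbb EK+F_1(L_1)+F_2(L_2)-F_2(C_1)-\varepsilon.$$

Add the fourth bound of (7) for user 1 and the third for user 2. Since $F_1(L_1)=F_1(C_2)$,

$$2R_1+R_2-3\delta_n\le\Gamma-\varepsilon+F_2(L_2)+F_2(D_2-C_2)-2F_2(C_1).$$

As $L_2\le C_1$, Lemma 3 and (10) show that the last three terms have a nonpositive sum. ∎

We use three kinds of tests. For inputs that pass them, write $\pi_i(l)=H(X_i(l)|X_i^{l-1})$.

- The *set test* $(l,0,1,l-1,0)$ forces $\pi_1(l)=1$.
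- The *clear test* $(l-1,0,0,l,0)$ forces $\pi_1(l)=0$.
- A *$k$-tie at $(d,c)$* consists of the two tests $(d,c,k,d-k,c-k)$ and $(d,c,0,d,c)$. Together they express $H(Y)$ in two ways and force

$$\Pi_1(d)-\Pi_1(d-k)+\Pi_2(c)-\Pi_2(c-k)=k.$$

A 1-tie also forces $\pi_1(d),\pi_2(c)\in\{0,1\}$. To see this, condition on any values of $X_1^{d-1}$ and $X_2^{c-1}$. The independent bits $X_1(d),X_2(c)$ have a uniform sum, so one of them is uniform. The sum determines both bits, so the other is constant. Because the two prefixes vary independently, which bit is uniform cannot depend on them.

### B. Proof of Theorem 2(a)

Let the links be independent, with the following laws.

| value | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $D_1$ | 1/2 | 1/6 | 1/6 | 1/6 |
| $C_1$ | 1/2 | 1/4 | 1/4 | 0 |
| $D_2$ | 1/8 | 3/8 | 1/2 | 0 |
| $C_2$ | 2/3 | 0 | 5/24 | 1/8 |

Given the state $(d,c)$ of receiver 1, choose the test as follows.

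- In states $(3,1)$ and $(3,2)$, choose uniformly between the two tests of the 1-tie.
- In state $(2,2)$, choose uniformly between the two tests of the 2-tie.
- In state $(1,0)$, choose the set test for layer 1 with probability $3/4$, and otherwise the clear test for layer 2.
- In states $(1,1)$ and $(1,2)$, use $(1,c,1,0,c-1)$.
- In all other states, use $(d,c,0,d,c)$.

Measure probabilities and rates in units of $1/48$. Both $L_1$ and $C_2$ have tail $(16,16,6)$. The tails of $L_2$, $D_2-C_2$ and $C_1$ are $(20,8,0)$, $(28,16,0)$ and $(24,12,0)$. So the test is matched, and $\Gamma=11+68+38=117$.

Inputs passing all tests would have $\pi_1(1)=1$ and $\pi_1(2)=0$. The 2-tie would give $\pi_2(1)+\pi_2(2)=1$. The 1-ties would give $\pi_2(1)=\pi_2(2)=1-\pi_1(3)\in\{0,1\}$. These conditions are contradictory, so every achievable pair has $2R_1+R_2<117$.

On the other hand, the profile $\pi_1=(1,0,\frac12)$, $\pi_2=(\frac12,\frac12,0)$ gives

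$$(a_1,b_1,g_1,h_1)=(26,40,38,50),\qquad(a_2,b_2,g_2,h_2)=(33,\tfrac{467}8,41,63).$$

The pair $(40,37)$ satisfies (4) and has $2R_1+R_2=117$. It lies in $\mathcal R\setminus\mathcal C$. ∎

### C. Proof of Theorem 2(b)

Hardness of a Shannon capacity was shown for general multiple access channels in [13], using nonlocal games. Our reduction is from positive one-in-three 3SAT, which is NP-complete [14, problem LO4]. An instance has variables $1,\dots,v$ and $w$ clauses of three variables each. It asks for an assignment making exactly one variable true in every clause.

*1) The Channel:* Put $q_0=6(v+1)w$ and $q=2q_0$. For clause $y$, put $p_y=6(v+1)(y-1)$. Form a list consisting of:

- the set tests for layers 1 and 2, and the clear test for layer 3;
- the 3-tie at $(3,p_y+3)$, for each clause $y$;
- the 1-tie at $(6x+3,p_y+z)$, whenever $x$ is the $z$-th variable of clause $y$.

Let $3\tau$ be the reciprocal of the number of tests in the list. For each listed test $(d,c,k,l_1,l_2)$, assign probability as follows.

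- At receiver 1, give probability $\tau$ to the test itself, to $(0,l_2,0,0,l_2)$, and to $(0,q_0,0,0,q_0)$.
- At receiver 2, give probability $2\tau$ to the state $(c,0)$ and probability $\tau$ to the state $(q_0+l_1,l_1)$.

The construction has polynomial size. The matching conditions hold term by term in the list. We show that $\max_{\mathcal C}(2R_1+R_2)\ge\Gamma$ exactly when the instance is satisfiable.

*2) Necessity:* If $\Gamma$ is attained, then by Lemma 5 some inputs pass all tests. Declare $x$ true when $\pi_1(6x+3)=0$. The 1-ties make $\pi_2(p_y+z)$ the truth value of the $z$-th variable of clause $y$. Since $\Pi_1(3)=2$, the 3-ties make these values sum to one in each clause.

*3) Sufficiency:* Take a satisfying assignment, and let $\mathbf e_l$ denote the unit vectors. Let $V_1$ be spanned by $\mathbf e_1+\mathbf e_3$, $\mathbf e_2+\mathbf e_3$, and the $\mathbf e_{6x+3}$ with $x$ false. Let $V_2$ be spanned by the $\mathbf e_{p_y+z}$ belonging to true variables and by all $\mathbf e_l$ with $l>q_0$. We claim that for every test used,

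$$\sigma_1(d,c)=k+\Pi_1(l_1)+\Pi_2(l_2).\tag{11}$$

This is immediate when only one user is received. For the ties, note that $V_1$ is supported on the groups $6x+\{1,2,3\}$, $0\le x\le v$. The part of $V_2$ that reaches receiver 1 is supported on the groups $p_y+\{1,2,3\}$.

Consider the tie belonging to $(x,y,z)$, with $x=0$ and $z=3$ for a 3-tie. Groups $x'$ and $y'$ can overlap at the receiver only if

$$|(p_{y'}-6x')-(p_y-6x)|\le4.$$

The numbers $p_y-6x$ are distinct multiples of 6, so this forces $(x',y')=(x,y)$. Thus the two subspaces overlap only in the lowest position for a 1-tie, and only in the lowest three for a 3-tie.

In a 1-tie, exactly one user contributes a free bit to the lowest position. In a 3-tie, the even-weight subspace and a unit vector span $\mathbb F_2^3$ as a direct sum. In both cases (11) holds for both tests of the tie.

Use this subspace scheme, and let $a_i,b_i,g_i,h_i$ now denote the quantities (5). By (11) and the matching conditions, $a_1+h_1+g_2=\Gamma$. At receiver 2, the interference overlaps only layers $l>q_0$, all of which belong to $V_2$. Hence $a_2=g_2$. Also $b_2=h_2$, because $D_2\ge C_2$.

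Put $r=h_1-b_1$. We need three inequalities:

$$a_1\le b_1,\qquad r\le g_1-a_1,\qquad r\le h_2-g_2.\tag{12}$$

The first is $I(U_1;Y_1|U_2)\ge0$. The second is $I(U_2;Y_1)\le I(U_2;Y_1|U_1)$, which holds by independence. The third says that $\mathbb E\psi(C_1-D_1)\le\mathbb E\psi(D_2-C_2)$ for the nondecreasing function $\psi(k)=k^+-\Pi_2(k)$. It holds because, by (10), $D_2-C_2$ stochastically dominates $C_1$.

Take $R_1=b_1$ and $R_2=\Gamma-2b_1$. Since $(\mathbb ED_1,0)$ is achievable, Lemma 5 gives $2b_1\le2\mathbb ED_1\le\Gamma$, so $R_2\ge0$. By (12),

$$R_1+R_2=a_1+r+g_2\le\min(a_1+h_2,\;a_2+h_1,\;g_1+g_2),$$

and $R_2\le r+g_2\le h_2=b_2$. Adding these bounds gives $R_1+2R_2\le g_1+a_2+h_2$. Finally, $2R_1+R_2=\Gamma=a_1+h_1+g_2$. All of (4) holds, so $\Gamma$ is attained. ∎

## VI. Conclusion

The polygon $\mathcal R$ is the capacity region of the two-sided layered erasure interference channel with at most two layers, with one absent or strong cross link, or with packets of a suitable length. The converse combines state-dependent cuts with the concavity of entropy along ordered fading laws. Achievability uses the HK scheme with subspaces as private signals. With three or more one-bit layers, a fractional profile need not be realizable, and the loss is at most $\frac12\log_2(q+2)$ bits per user.

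Two questions remain open. One is whether this loss is bounded independently of $q$. The other is whether Theorem 2(b), whose reduction uses dependent links, also holds for independent links.

## References

[1] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[2] D. N. C. Tse and R. D. Yates, "Fading broadcast channels with state information at the receivers," *IEEE Trans. Inf. Theory*, 2012.

[3] V. Aggarwal, L. Sankar, A. R. Calderbank, and H. V. Poor, "Ergodic layered erasure one-sided interference channels," *Proc. IEEE ITW*, 2009.

[4] Y. Zhu and D. Guo, "Capacity region of layered erasure one-sided interference channels without CSIT," arXiv:0909.1115.

[5] Y. Zhu and D. Guo, "Ergodic fading one-sided interference channels without state information at transmitters," arXiv:0911.1082.

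[6] A. Vahid, M. A. Maddah-Ali, A. S. Avestimehr, and Y. Zhu, "Binary fading interference channel with no CSIT," *IEEE Trans. Inf. Theory*, 2017; arXiv:1405.0203.

[7] Y. Zhu, "On layered erasure interference channels without CSI at transmitters," arXiv:1601.06423.

[8] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, 1981.

[9] H.-F. Chong, M. Motani, H. K. Garg, and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory*, 2008.

[10] A. Ashikhmin, G. Kramer, and S. ten Brink, "Extrinsic information transfer functions: Model and erasure channel properties," *IEEE Trans. Inf. Theory*, 2004.

[11] G. Calinescu, C. Chekuri, M. Pál, and J. Vondrák, "Maximizing a monotone submodular function subject to a matroid constraint," *SIAM J. Comput.*, 2011.

[12] U. Niesen and M. A. Maddah-Ali, "Interference alignment: From degrees-of-freedom to constant-gap capacity approximations," arXiv:1112.4879.

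[13] F. Leditzky, M. A. Alhejji, J. Levin, and G. Smith, "Playing games with multiple access channels," arXiv:1909.02479.

[14] M. R. Garey and D. S. Johnson, *Computers and Intractability*. Freeman, 1979.
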